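# The exact price of anarchy of selfish bin packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the bin packing game every item is a player, and the unit cost of a bin is shared by its items, either in proportion to their sizes or equally. We determine the asymptotic pure price of anarchy for both rules. It is $1.642422\ldots$ for proportional sharing and $1.697154\ldots$ for equal sharing. We also determine both values for every upper bound on the item sizes. In particular, a conjecture of Epstein, Kleiman and Mestre is false for every value of its parameter.

## 1. Introduction

Items with sizes in $(0,\alpha]$, where $\alpha\le1$, are packed into unit bins. We identify an item with its size. A set $B$ has total size $s(B)$, and a bin $B$ has *gap* $g(B)=1-s(B)$. An item $x\in B$ pays $x/s(B)$ under *proportional sharing* and $1/|B|$ under *equal sharing*.

A packing is an *equilibrium* if no item can strictly lower its payment by moving to another bin in which it fits. The *price of anarchy* (PoA) is the limit superior, as $\mathrm{OPT}\to\infty$, of the worst ratio between the number of bins in an equilibrium and the optimal number $\mathrm{OPT}$.

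### Previous results

Bilò [1] introduced the proportional game and proved $8/5\le \mathrm{PoA}\le5/3$. Epstein and Kleiman [2] and Yu and Zhang [3] proved the lower bound $1.641632$, and [2] proved the upper bound $1.642857$. Dósa and Epstein [6] later improved the lower bound. The upper bound of [2] is the best I know of; see also the review in [8].

Epstein, Kleiman and Mestre [4] determined the *strong* price of anarchy, which is about $1.6067$. For the price of anarchy itself, with $t=\lfloor1/\alpha\rfloor\ge2$, they proved
$$\frac{t^2+\sum_{j\ge1}(t+1)^{-j}2^{-j(j-1)/2}}{t^2-t+1}\le \mathrm{PoA}\le\frac{t^2+\frac2{2t+1}}{t^2-t+1},$$
and they conjectured that the lower bound is exact.

For equal sharing, Ma et al. [7] proved the upper bound $1.7$. Dósa and Epstein [5] proved $1.696646\le\mathrm{PoA}\le1.6993996$.

### The new result

Define $V$ and $U$ on the integers $q\ge2$ as the bounded solutions of
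$$V(q)=\frac{2\,(q-1+V(2q))}{2q^2-3q+2},\qquad U(q)=\frac1q+\frac{1-f_q}{q^2+q-1}+f_q\,U(q^2+q),\tag{1}$$
where
$$f_q=\frac{q^3-q+1}{q\,(q^4-2q^2+q+1)}.$$
Both recurrences are contractions in the supremum norm. So the solutions exist, are unique, and are the limits of iteration from zero.

**Theorem.** Let $0<\alpha\le1$ and $t=\lfloor1/\alpha\rfloor$. Put $X=V(t+1)$ for proportional sharing and $X=U(t+1)$ for equal sharing. The price of anarchy is exactly
$$R=\frac{t^2+X}{t^2-t+1}.$$
Every equilibrium uses at most $R\cdot\mathrm{OPT}+3$ bins under proportional sharing, and at most $R\cdot\mathrm{OPT}+2+\ln(2\,\mathrm{OPT})$ bins under equal sharing.

| $t$ | Proportional: bounds of [2, 4] | Proportional: exact | Equal: bounds of [5] | Equal: exact |
|---|---|---|---|---|
| 1 | [1.641632, 1.642857] | **1.642422** | [1.696646, 1.699400] | **1.697154** |
| 2 | [1.464571, 1.466667] | **1.465556** | | **1.474701** |
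| 3 | [1.326180, 1.326530] | **1.326406** | | **1.328945** |

For Bilò's original game, unrolling (1) gives
$$\mathrm{PoA}=\frac32+\frac12\sum_{j\ge1}\frac{2^j-1}{\prod_{i=1}^j(2\cdot4^i-3\cdot2^i+2)}=\frac32+\frac18+\frac3{176}+\frac7{18656}+\cdots.$$

Only the abstract of [6] was available to me. It announces a lower bound and no upper bound. In the case of proportional sharing with $t=1$, our construction may therefore overlap with theirs. Our proofs do not depend on any cited result.

### Method

The upper bounds use weighting functions, as in [9, 2, 4]. The new feature is that the weights are built recursively from the equilibrium itself. In a bad equilibrium the gaps lie just below certain unit fractions. If the largest gap at some scale is $\sigma-\varepsilon$, we let the weight of an item of size $\sigma+d$ depend on $d/\varepsilon$. The weights thus detect arbitrarily small perturbations of the sizes, and these perturbations determine the exact constant.

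The lower bounds use the staggered perturbations of [9, 2, 4], together with bins in which one or two slightly oversized items compensate for many slightly undersized ones.

## 2. Preliminaries

We write $y^+=\max(y,0)$, $y^-=\max(-y,0)$ and $\theta=R-1$.

### Regular equilibria and charges

Moving to an empty bin never helps. So a packing is an equilibrium exactly when the following holds for all bins $A\ne B$ and all $x\in A$.

- **(P)** Proportional sharing: if $x\le g(B)$, then $x+g(A)\le g(B)$.
- **(E)** Equal sharing: if $|B|\ge|A|$, then $x>g(B)$.

Call a bin *regular* if each of its items is larger than its gap. Call an equilibrium regular if all its bins are. In a regular equilibrium, (P) or (E) also holds for $A=B$. A regular bin with $n$ items has gap less than $1/(n+1)$.

**Lemma 1.** The irregular bins of an equilibrium have total gap at most $3$ under proportional sharing, and at most $2+\ln(2\,\mathrm{OPT})$ under equal sharing.

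*Proof.* For proportional sharing, let these gaps be $g_1\le\dots\le g_n$, and let $x_i\le g_i$ be an item of the $i$th bin. For $1<i<n$, (P) gives $g_{i-1}<x_i\le g_{i+1}-g_i$. Hence $g_1+\dots+g_{n-2}\le1$.

For equal sharing, let $A\neq B$ be irregular with $|A|\le|B|$. Then $g(B)<\min A\le\min(g(A),1/|A|)$. So the irregular bins have distinct cardinalities, and the $(i+1)$st in order of cardinality has gap below $1/i$. There are at most $2\,\mathrm{OPT}$ bins, since any two have total size above $1$. Summing gives the bound. ∎

A *charge* assigns a real number $e(x)$ to each item, and $e(S)$ denotes the sum over a set $S$. A bin is *paid* if $e(B)\ge g(B)$.

The number of bins equals the total size plus the total gap, and the total size is at most $\mathrm{OPT}$. Deleting bins from an equilibrium leaves an equilibrium. By Lemma 1, the upper bounds therefore follow from the next statement, applied to the regular bins and summed over an optimal packing.

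**Proposition 2.** Every regular equilibrium with item sizes at most $1/t$ has a charge that pays every bin and satisfies $e(S)\le\theta$ whenever $s(S)\le1$.

### Constants for proportional sharing

Write $V(q)=(1+\lambda_q)/q$. Then (1) becomes
$$\lambda_q=\frac{q-1+\lambda_{2q}}{2q^2-3q+2},\quad\text{equivalently}\quad\lambda_q-\lambda_{2q}=(q-1)\bigl(1-(2q-1)\lambda_q\bigr).\tag{2}$$
We have
$$\frac1{2q}\le\lambda_q\le\frac1{2q-1},\qquad\lambda_q\ge2\lambda_{2q}.\tag{3}$$
Indeed, the recurrence preserves the bounds $0\le\lambda_q\le1/(2q-1)$, and $(q-1)/(2q^2-3q+2)\ge1/(2q)$. The last inequality of (3) is equivalent to $(4q^2-6q+3)\lambda_{2q}\le q-1$, which follows from $\lambda_{2q}\le1/(4q-1)$.

For $q\ge3$ we also have
$$\lambda_q-V(2q)=\frac{(q-2)\bigl(1-(2q-1)\lambda_{2q}\bigr)}{2q(2q^2-3q+2)}>0.$$
So $V(q)>(1+V(2q))/q$, and iterating gives $V(q)>\sum_{j\ge1}q^{-j}2^{-j(j-1)/2}$. Thus the Theorem refutes the conjecture of [4] for every $t\ge2$.

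### Constants for equal sharing

For an integer $k\ge2$ put
$$N=k(k+1),\quad K=N-1,\quad P=k^3-k+1,\quad M=K(k^2-1),\quad Q=(k-1)M.$$
Then $f_k=P/(P+Q)$ and $M\ge P$. Also $f_k\le1/3$, because $f_2=7/22$ and $Q\ge2P$ for $k\ge3$.

Write $U(k)=1/k+E_k$. Then (1) becomes
$$E_k=\frac1N+\frac{1-f_k}{NK}+f_kE_N.$$
This recurrence preserves the bounds $1/N\le E_k\le1/K$, so they hold for all $k$. Define
$$\Delta=\frac1{NK}-E_N,\qquad\xi=\frac\Delta{P+Q},\qquad\eta=E_k-\frac1N,\qquad\delta=N\eta.$$
Then
$$0\le\Delta\le\frac2{NK(N+1)},\qquad\eta=E_N+Q\xi=\frac1{NK}-P\xi.\tag{4}$$
Since $\delta=\frac1K-Nf_k\Delta\ge\frac1K-\frac2{3NK}=\frac1N+\frac1{3NK}$, we get
$$\frac1N+\frac1{N^3}\le\delta\le\frac1K.\tag{5}$$
Finally,
$$(N-2)E_N\ge\frac1{(k+1)^2}\quad(k\ge3),\qquad\quad(N-2)E_N+\frac\eta k\ge\frac1{(k+1)^2}\quad(k=2).\tag{6}$$
For $k\ge3$ this follows from $E_N\ge1/(N(N+1))$ and $N\ge3k+2$. For $k=2$, (4) gives $\eta\ge\frac1{30}-\frac1{315}>0.03$ and $E_6\ge\frac1{42}+\frac1{1806}>0.0243$. These suffice, since $4\cdot0.0243+0.015>1/9$.

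## 3. The charging lemma for proportional sharing

Put $F_q(x)=\lambda_qx$ for $x<1/q$, and $F_q(x)=\lambda_q(x+1/q)$ for $x\ge1/q$. Note that $F_q(x)\le2\lambda_qx$.

**Lemma 3.** Fix a regular equilibrium under proportional sharing. Let $q\ge2$, and let $\Gamma<1/q$ be the gap of one of its bins. There is a charge, equal to $F_q(x)$ on items $x>\Gamma$, such that:

- **(a)** every bin containing an item of size at most $\Gamma$ is paid;
- **(b)** $e(x)\le(2\lambda_q-\lambda_{2q})x$ for every item $x\le\Gamma$;
- **(c)** $e(S)\le\lambda_q/q$ for every set $S$ of items of size at most $\Gamma$ with $s(S)<1/q$.

*Proof.* We use induction on the number of items of size at most $\Gamma$, for all $q$ simultaneously. If there are none, there is nothing to prove.

Put $\sigma=1/(2q)$, $m=2q-1$, $\lambda=\lambda_q$, $\lambda'=\lambda_{2q}$ and $b=\sigma(1-m\lambda)$. By (2) and (3),
$$0\le b\le(q-1)b=(\lambda-\lambda')\sigma.\tag{7}$$

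Let $\gamma$ be the largest gap of a bin containing an item of size at most $\Gamma$. Such an item $x$ in that bin satisfies $x>\gamma$ and, by (P), $x+\gamma\le\Gamma$. Hence $2\gamma<\Gamma$, and $\varepsilon=\sigma-\gamma$ is positive. Put
$$\beta=b-(1+\lambda)\varepsilon.$$

Write charges as $e(x)=\lambda x+\varphi(x)$. A bin $B$ as in (a) has gap $\sigma-z$ for some $z\ge\varepsilon$. Its size is $m\sigma+z$, so
$$e(B)-g(B)=\varphi(B)+(1+\lambda)z-b.\tag{8}$$
If $\beta\le0$, take $\varphi=0$ on all items $x\le\Gamma$. Then (a) follows from (8), and (b) and (c) are immediate. So assume $\beta>0$.

**The charge.** Call $x$ *small* if $x\le\gamma$, *medium* if $\gamma<x\le\Gamma$, and *large* if $x>\Gamma$. A medium item exists, so the induction hypothesis applies to $(2q,\gamma)$. Give the small items the resulting charges. They satisfy $e(x)\le2\lambda'x\le\lambda x$.

Write a medium item as $x=\sigma+d$. Its *deviation* $d$ exceeds $-\varepsilon$.

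- If $d\le\varepsilon$, the item is *light*, and we set $\varphi(x)=\beta d/\varepsilon$.
- If $d>\varepsilon$, the item is *heavy*, and we set $e(x)=(2\lambda-\lambda')\sigma$. Equivalently, $\varphi(x)=(q-1)b-\lambda d$.

A light item has charge at most $\lambda(\sigma+\varepsilon)+\beta\le\lambda\sigma+b$. So every medium item has charge at most $(2\lambda-\lambda')\sigma$. Those with $d\le0$ have charge at most $\lambda x$. This proves (b).

**Proof of (c).** Suppose the deviations of the medium items in $S$ have positive sum. Since $s(S)<2\sigma$, there is exactly one medium item, and the small items have total size below $\sigma$. By induction,
$$e(S)\le(2\lambda-\lambda')\sigma+\lambda'\sigma=\lambda/q.$$
Otherwise $S$ has no heavy item, because a heavy item and any other medium item together exceed $2\sigma$. Then $\varphi(S)\le0$, so $e(S)\le\lambda/q$.

**Proof of (a) for bins with a small item.** By induction, it suffices to check that $e(x)\ge F_{2q}(x)$ for all $x>\gamma$.

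- Large items, and light items with $d\ge0$, have $e(x)\ge\lambda x\ge2\lambda'x$.
- Heavy items have $e(x)\ge3\lambda'\sigma\ge\lambda'(x+\sigma)$.
- Light items with $d<0$ have, by (7),
$$e(x)-\lambda'x\ge(\lambda-\lambda')(\sigma-\varepsilon)-\beta=(q-2)b+(1+\lambda')\varepsilon\ge0.$$

**Proof of (a) for the other bins.** Count a medium item as one unit and a large item as two. By (7),
$$(1+\lambda)\gamma-\beta=(1+\lambda)\sigma-b\ge\sigma.$$
Thus $x+e(x)\ge\sigma$ for medium items. Large items exceed $2\gamma$, so for them $x+e(x)\ge2\sigma$. A bin with at least $2q$ units therefore has $s(B)+e(B)\ge1$, and is paid.

Now let $B$ have at most $m$ units and gap $\sigma-z$. By (P), each medium item of $B$ satisfies $x+g(B)\le\Gamma<2\sigma$. That is,
$$d<z.\tag{9}$$
So the terms $\lambda d$ of the heavy items sum to at most $m\lambda z\le z$. Also $\varphi\ge-b$ on light items and $\varphi\ge0$ on large items.

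*Case 1: $B$ has at least two heavy items, or an item of size at least $2\sigma$.* There are then at most $m-2$ light items. An item $x\ge2\sigma$ has $\varphi(x)=2\lambda\sigma\ge2(q-1)b$. In either event,
$$\varphi(B)\ge2(q-1)b-z-(m-2)b=b-z.$$

*Case 2: otherwise.* Every large item is below $2\sigma$, and $s(B)=m\sigma+z$. So the medium deviations sum to at least $z$. If there is no heavy item, then $\varphi(B)\ge\beta z/\varepsilon\ge\beta\ge b-(1+\lambda)z$. If there is one, then by (9) the light deviations have positive sum, so $\varphi(B)\ge(q-1)b-z\ge b-z$.

In all cases (8) shows that $B$ is paid. ∎

## 4. The charging lemma for equal sharing

Here two scales interact: bins with $k$ items of size near $1/(k+1)$, and bins with $K$ items of size near $1/N$. Since $1/(k+1)+1/N=1/k$, the perturbations decide whether one item of each kind fits into a space of size $1/k$. The next lemma transfers charge between the two kinds.

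**Lemma 4.** Let $\varepsilon,\varepsilon'>0$. There is a nondecreasing function $\psi:\mathbb R\to[-M,Q]$, with $\psi(z)\le0$ for $z\le0$ and $\psi(z)\ge0$ for $z\ge\varepsilon/k$, such that:

- **(i)** if $d_1+\dots+d_k\ge\varepsilon$, then $\sum\psi(d_i)\ge0$;
- **(ii)** if $y_1,\dots,y_K\in(-\varepsilon',\varepsilon)$ and $\sum y_i\ge\varepsilon'$, then $-\sum\psi(-y_i)\ge KP$.

*Proof.* Rescale so that $\varepsilon=1$, and put $h=\varepsilon'-1/k$.

If $h\le0$, take $\psi(z)=-M$ for $z<1/k$, and $\psi(z)=Q$ otherwise. In (i), some $d_i\ge1/k$, so the sum is at least $Q-(k-1)M=0$. In (ii), the left side is $KM\ge KP$.

If $h>0$, put $c_0=Kk(k-1)$ and $c=\max(c_0,K/h)$. Let $\psi(z)$ be $c(z-1/k)$ truncated to $[-M,Q]$. In (i), if some term equals $Q$, we conclude as before. Otherwise the sum is at least $c(\sum d_i-1)\ge0$.

For (ii), put $z_i=y_i+1/k$. Then
$$-h<z_i<\frac{k+1}k,\qquad\sum z_i\ge h+k+1,\qquad-\psi(-y_i)\ge\min(M,cz_i).$$
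Note that $c_0(k+1)/k=M$. Let $j$ be the number of indices with $cz_i>M$. If $j\le k$, the left side of (ii) is at least
$$jM+c\Bigl(h+(k-j)\frac{k+1}k\Bigr)\ge kM+K=KP.$$
If $j\ge k+1$, then necessarily $c>c_0$. So $ch=K$, and every term is at least $-K$. The left side is then at least
$$(k+1)M-(K-k-1)K=KP.\qquad∎$$

**Lemma 5.** Let $k\ge2$. Fix a regular equilibrium under equal sharing in which every bin has at least $k$ items. There is a charge such that:

- **(a)** every bin is paid;
- **(b)** $e(x)\le(1/k+1/k^3)x$ for every item;
- **(c)** $e(S)\le E_k$ whenever $s(S)<1/k$.

*Proof.* We use downward induction on $k$. The statement is trivial once $k$ exceeds the number of items.

Call a bin, and its items, *upper* if its gap is at least $1/(k+2)$, *lower* if it has at least $N$ items, and *middle* otherwise. By regularity, upper bins have exactly $k$ items.

Let $1/(k+1)-\varepsilon$ be the largest gap of an upper bin. Let $1/N-\varepsilon'$ be the largest gap of a bin with exactly $K$ items. Then
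$$0<\varepsilon\le\frac1{(k+1)(k+2)},\qquad\varepsilon'>0.\tag{10}$$
If either kind of bin is absent, choose its parameter arbitrarily subject to (10). Put $\Psi=\xi\psi$, with $\psi$ from Lemma 4. Note that $|\Psi|\le Q\xi\le\Delta$.

**The charge.** Lower items receive the charge given by induction with parameter $N$. By (5), they satisfy $e(x)\le\delta x$.

An upper item has the form $x=1/(k+1)+d$, where $d>-\varepsilon$ by (E). It receives
$$e(x)=\frac1N+\Psi(d)-\frac{d^-}{k-1}.$$

For a middle item $x=1/N+y$, define
$$H(x)=\delta x-\Psi(-y)+\Bigl(\frac1{k-1}-\delta\Bigr)y^+,\qquad G(x)=\frac x{k+1}+\frac\eta k.$$
Its charge is $H(x)$ if $y\le0$, is $\min(H(x),G(x))$ if $0<y<\varepsilon$, and is $G(x)$ if $y\ge\varepsilon$. Call the item *rich* if $y>0$ and its charge is $G(x)$. Otherwise call it *plain*. A plain item has $y<\varepsilon$ and charge $H(x)$.

We claim that
$$H(x)\le\delta x\ \text{ if }y\le-\varepsilon/k,\qquad H(x)\le\frac x{k+1}\ \text{ if }y\le0.\tag{11}$$
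The first bound holds because $\Psi(-y)\ge0$. For the second we may assume $y>-\varepsilon/k$. Then $x\ge1/(2N)$ by (10). So (4) and (5) give
$$H(x)\le\frac xK+\Delta\le\frac xK\Bigl(1+\frac4{N+1}\Bigr)\le\frac{11x}{7K}\le\frac x{k+1}.$$

**Proof of (b).** Lower and middle items have $e(x)\le x/k$. This follows from (5), from (11), and from $\eta\le\delta x\le x/(k+1)$ when $y>0$. Upper items with $d<0$ also have $e(x)\le x/k$. Upper items with $d\ge0$ have, by (4),
$$e(x)/x\le(k+1)(1/N+\Delta)\le1/k+1/k^3.$$

**Proof of (c).** Suppose first that $S$ has no upper item. At most $k$ of its items exceed $1/N$. By (11),
$$e(S)\le\frac{s(S)}{k+1}+k\cdot\frac\eta k\le\frac1N+\eta=E_k.$$

Otherwise $S$ has exactly one upper item $x_0=1/(k+1)+d$, since upper items exceed $1/(k+2)\ge1/(2k)$. The rest $T$ of $S$ satisfies $s(T)<1/N-d<1/N+\varepsilon$.

Suppose $T$ has only lower items. If $d\ge0$, induction gives $e(S)\le1/N+Q\xi+E_N=E_k$. If $d<0$, then
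$$e(S)\le\frac1N-\frac{|d|}{k-1}+\delta\Bigl(\frac1N+|d|\Bigr)\le E_k.$$

Suppose instead that $T$ has a middle item, and let $1/N+y$ be a largest one. All middle items of $T$ are below $1/N+\varepsilon$, so their charges are at most $H$. By (10), $2(1/N-\varepsilon/k)\ge1/N+\varepsilon$. So every other middle item $x$ of $T$ is at most $1/N-\varepsilon/k$, and by (11) it has charge at most $\delta x$. Since $y<-d$, we have $\Psi(-y)\ge\Psi(d)$ and $y^+\le d^-$. Therefore
$$e(T)\le\delta\Bigl(\frac1N-d\Bigr)-\Psi(d)+\Bigl(\frac1{k-1}-\delta\Bigr)d^-\le\eta-\Psi(d)+\frac{d^-}{k-1}=E_k-e(x_0).$$

**Proof of (a).** Lower bins are paid by induction.

In an upper bin $B$ we have $\sum d=1/(k+1)-g(B)\ge\varepsilon$. So at most $k-1$ of the numbers $d$ are negative, and $\sum d^-\le(k-1)\varepsilon$. Lemma 4(i) gives $e(B)\ge1/(k+1)-\varepsilon\ge g(B)$.

Let $B$ be a middle bin with gap $g$. It has at most $K$ items.

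*Case 1: $B$ consists of $K$ plain items.* Each has $y<\varepsilon$, and $y>-\varepsilon'$ by (E). Moreover $\sum y=1/N-g\ge\varepsilon'$. By Lemma 4(ii) and (4),
$$e(B)\ge\delta(1-g)+KP\xi\ge K\eta+KP\xi=1/N\ge g.$$

*Case 2: $B$ has at most $K-1=N-2$ plain items.* Let $r$ be its number of rich items. By (4), each plain item satisfies
$$e(x)\ge E_N+\frac{y^+}{k-1}-\delta y^-.\tag{12}$$
Since $x>g$ and $\delta\le1/(k+1)$, this gives $e(x)\ge x/(k+1)-J$, where
$$J=\frac1{N(k+1)}-E_N-\frac{2\,(g-1/N)^+}{k^2-1}.$$
If $J\le0$, then $e(B)\ge(1-g)/(k+1)\ge g$, because $g<1/(k+2)$. Otherwise
$$e(B)-g\ge\frac{1-(k+2)g}{k+1}-(N-2)J+\frac{r\eta}k.$$
Since $N-2=(k-1)(k+2)$, the right side, as a function of $g$, is smallest at $g=1/N$. Its value there is
$$(N-2)E_N+\frac{r\eta}k-\frac1{(k+1)^2}.$$
By (6) this is nonnegative, except possibly when $k=2$ and $r=0$.

In that remaining case, $B$ has $n\le4$ items, all plain. By (12), each has $e(x)\ge1/42+y=x-1/7$. Hence $e(B)-g\ge1-n/7-2g$. This is positive, because $g<1/4$ always, and $g<1/5$ when $n=4$. ∎

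## 5. The upper bounds

We now prove Proposition 2.

### The case $t=1$

Here $\theta=X$. Call an item *lone* if it is alone in its bin. By regularity, a lone item exceeds $1/2$. Give it the charge $1-x<1/2$, which pays its bin.

*Equal sharing.* Charge the other bins by Lemma 5 with $k=2$. Let $s(S)\le1$. If $S$ contains a lone item, then $e(S)\le1/2+E_2=\theta$. Otherwise $e(S)\le5/8<\theta$.

*Proportional sharing.* Let $\Gamma<1/2$ be the largest gap of a one-item bin. Charge the items $x\le\Gamma$ by Lemma 3 with $q=2$. (Skip this step if there is no lone item.) Give every remaining item the charge $2\lambda_2x$, which is at least $F_2(x)$ and at least $x/2$.

Bins with an item $x\le\Gamma$ are paid by Lemma 3. Any other bin with at least two items has gap below $1/3$ and charge at least $s(B)/2$, so it is paid too.

Let $s(S)\le1$. If $S$ contains a lone item, the rest of $S$ has size at most $\Gamma$, so $e(S)\le(1+\lambda_2)/2=\theta$. Otherwise $e(S)\le2\lambda_2\le\theta$, since $\lambda_2\le1/3$.

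### The case $t\ge2$

We treat both rules together. Put $\sigma=1/(t+1)$ and write $X=(1+\nu)\sigma$. Let $D$ be the constant in part (b) of the relevant charging lemma with parameter $t+1$. That is, $D=2\nu-\lambda_{2t+2}$ for proportional sharing, and $D=\sigma+\sigma^3$ for equal sharing.

**Numerical facts.** Put $a=R\sigma$, $b=1-ta$ and $u=a+tb$. The bounds of Section 2 give $\sigma\le X\le1/t$. So $R\le(t+1)/t$ and $b\ge0$. The definition of $R$ gives
$$a-X=t^2b,\qquad u-\sigma=\frac{\theta-\nu\sigma}t,\qquad(t+1)\theta=1+\frac1t-\frac{1-t\nu}{t(t^2-t+1)}.\tag{13}$$
In particular $a-b\ge X$ and $\theta\ge\nu$. We claim that
$$2tD\le(t+1)\theta+(t-1)\nu,\qquad\text{and hence}\qquad D\le\theta.\tag{14}$$

For proportional sharing, (13) gives $(t+1)\theta\ge1+2/(3t)$. On the other hand, (3) gives
$$2tD-(t-1)\nu\le\frac{3t+1}{2t+1}-\frac t{2t+2}\le1+\frac1{2t+2}.$$
This proves (14). Since $\nu\le1/(2t+1)$, we also get $\theta\ge2\nu$ for this rule.

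For equal sharing, $\nu\ge1/(t+2)$. Using $t^2-t+1\ge t+1$ in (13),
$$(t+1)\theta+(t-1)\nu\ge1+\frac1t-\frac2{t(t+1)(t+2)}+\frac{t-1}{t+2}=\frac{2t}{t+1}+\frac4{(t+1)(t+2)}\ge2tD.$$

**The charge.** A bin with fewer than $t$ items has gap at least $1/t$, so it is not regular. Hence every bin has at least $t$ items, and the largest gap is $\Gamma=\sigma-\varepsilon$ for some $\varepsilon>0$.

We have $R(1-\Gamma)=1-b+R\varepsilon$. If $R\varepsilon\ge b$, the charge $e(x)=\theta x$ pays every bin, and we are done. So assume $b/\varepsilon>R$.

- Under proportional sharing, call the items $x>\Gamma$ *top items*. Charge the others by Lemma 3 with $q=t+1$.
- Under equal sharing, call the items of $t$-item bins top items. They exceed $\Gamma$ by (E). Charge the other bins by Lemma 5 with $k=t+1$.

In both cases, non-top items have $e(x)\le Dx$. A set of them of total size below $\sigma$ has charge at most $\nu\sigma$.

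A top item has the form $x=\sigma+d$ with $d>-\varepsilon$. Define its charge by
$$x+e(x)=\begin{cases}a+bd/\varepsilon&\text{if }d\le t\varepsilon\quad(\textit{light}),\\u+d&\text{if }d>t\varepsilon\quad(\textit{heavy}).\end{cases}$$
Every top item has $x+e(x)\ge a-b\ge X\ge\sigma$ and $e(x)\le u-\sigma$. A light item has
$$e(x)=\theta x+(b/\varepsilon-R)d.\tag{15}$$

**Every bin is paid.** Consider a bin consisting of top items. If it has more than $t$ items, then $s(B)+e(B)\ge(t+1)\sigma=1$. If it has $t$ items, all light, then $\sum d\ge\varepsilon$ and $s(B)+e(B)\ge ta+b=1$. If it has $t$ items, at least one of them heavy, then $s(B)+e(B)\ge u+(t-1)(a-b)=1$.

The other bins are paid by the charging lemmas. For proportional sharing this requires $e(x)\ge F_{t+1}(x)$ on top items, which we now check.

- If $d<0$, then $x+e(x)\ge X\ge(1+\nu)x$.
- If $0\le d\le t\varepsilon$, then $e(x)\ge\theta x\ge2\nu x$.
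- If $x$ is heavy, then $e(x)\ge\nu(2-\sigma)/t=\nu(1/t+\sigma)\ge\nu(x+\sigma)$.

**Sets with $s(S)\le1$.** Let $S$ have $j$ top items, and consider the sum of their deviations $d$.

Suppose $\sum d\le0$. Then $S$ has no heavy item. Indeed, if $j\le t$, a heavy item would make the sum positive. If $j>t$, it would exceed size $1$ together with $t$ other top items. So (14) and (15) give $e(S)\le\theta$.

Suppose $\sum d>0$. Then $j\le t$, and the non-top items have total size below $1-j\sigma$. If $j=t$, then
$$e(S)\le t(u-\sigma)+\nu\sigma=\theta.$$
If $j\le t-1$, then $e(S)\le j(u-\sigma)+D(1-j\sigma)$. This bound is affine in $j$. By (13) and (14), it is at most $\theta$ at both $j=0$ and $j=t-1$.

This proves Proposition 2, and with it the upper bounds. ∎

## 6. The lower bounds

A *$q$-gadget* is a regular equilibrium together with a partition of its items into one or more, possibly empty, *groups*, each of total size below $1/q$. We also require:

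- under proportional sharing, $x+g(B)<1/q$ for every bin $B$ and every $x\in B$;
- under equal sharing, every bin has at least $q$ items.

The *value* of a gadget is its number of bins divided by its number of groups. The empty gadget has value $0$.

By regularity, no item fits into a copy of its own bin. So disjoint copies of a gadget form a gadget of the same value.

Each construction below adds new bins to copies of an old gadget. The integer $p$ is a large multiple of the old gadget's number of groups. The number $\zeta>0$ is chosen last and is sufficiently small. Exponents on items denote multiplicities.

**Lemma 6.** Under proportional sharing, there are $q$-gadgets with values arbitrarily close to $V(q)$.

*Proof.* From a $2q$-gadget of value $v$, we build $q$-gadgets with values tending to $2(q-1+v)/(2q^2-3q+2)$. Iterating from the empty gadget then proves the lemma.

Put $\sigma=1/(2q)$, $m=2q-1$, $n=(m-2)p$, $W=n+m$ and $Z=m(W+1)$. Let $[d]$ denote an item of size $\sigma+d\zeta$, and call $d$ its *label*. Take copies of the old gadget with $2p$ groups in total, and add these bins:

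- for $i=1,\dots,n$, the bin $\{[W],\,[i+m-1],\,[-i],\,[-1]^{m-3}\}$;
- $p$ bins $\{[Z]^2,\,[-W-1]^{m-2}\}$.

A new bin has $m$ items, so its gap is $\sigma-L\zeta$, where $L$ is its label sum. In every new bin $L\ge W+2$, and each label satisfies $-W-1\le d<L$. Hence every new item exceeds every new gap, and $x+g(B)<1/q$ in each new bin.

For small $\zeta$, each old sum $x+g(B)$ is below every new gap. So new items do not fit into old bins, and old items do not gain by moving to new bins. The packing is a regular equilibrium.

Form the following groups, each of size below $1/q$:

- $n$ pairs $\{[W],[-W-1]\}$;
- $n(m-3)/2$ pairs $\{[-1],[-1]\}$;
- the pairs $\{[i+m-1],[-i-m]\}$ for $1\le i\le n-m$, and $2m$ singletons for the remaining items of these two kinds;
- $2p$ groups, each consisting of one $[Z]$ and one old group.

There are $(2q-2+2v)p$ bins and $(2q^2-3q+2)p+m$ groups. Let $p\to\infty$. ∎

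**Lemma 7.** Under equal sharing, there are $k$-gadgets with values arbitrarily close to $U(k)$.

*Proof.* As before, it suffices to realize one step of (1). Start from an $N$-gadget of value $v$. Put
$$n=(k-1)(k^2-2)p,\quad C=(k+1)^2,\quad W=C(n+2),\quad Y=(k-1)W+1,\quad Z=k(Y+1)+1.$$
Let $\langle d\rangle$ have size $1/(k+1)+d\zeta$, and let $[y]$ have size $1/N+y\zeta$. Define the bins
$$A_i=\{\langle W-1\rangle^{k-2},\ \langle W-1-Ci\rangle,\ \langle Ci+k+2\rangle\},$$
$$B_i=\{[Y]^k,\ [-W]^{k^2-k-2},\ [-k-3]^{k-1},\ [-Ci-k-3],\ [C(i+1)-W]\}.$$
Take copies of the old gadget with $Pp$ groups in total, and add these bins:

- for each $i=1,\dots,n$, one $A_i$, one $B_i$, and $k-1$ copies of $A_0$;
- $Pp$ bins $\{\langle Z\rangle,\ \langle-Y-1\rangle^{k-1}\}$;
- $(k-1)p$ bins $\{[Y]^{k+1},\ [-W]^{k^2-2}\}$.

Each bin of items $\langle\cdot\rangle$ has $k$ items, label sum $Y+2$, and all labels at least $-Y-1$. Each bin of items $[\cdot]$ has $K$ items, label sum at least $W+1$, and all labels at least $-W$. Old bins have at least $N$ items and gaps below $1/(N+1)$. So for small $\zeta$, every item exceeds the gap of every bin with at least as many items as its own. The packing is a regular equilibrium.

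Pair items $\langle d\rangle$ with items $[-d-1]$. Each pair has size $1/k-\zeta$. The multiplicities match as follows.

- $\langle W-1\rangle$ and $[-W]$ each occur $(k^2-k-1)n$ times.
- $\langle-Y-1\rangle$ and $[Y]$ each occur $(k-1)Pp$ times.
- $\langle Ci+k+2\rangle$ and $[-Ci-k-3]$ occur equally often, for $0\le i\le n$.
- For $2\le i\le n$, the item $\langle W-1-Ci\rangle$ pairs with the last item of $B_{i-1}$.

Put each $\langle Z\rangle$ with one old group. Two items remain, and they form singleton groups.

There are $Qp$ items $[\cdot]$ and $(P+Q)p$ items $\langle\cdot\rangle$. The value is therefore
$$\frac{(P+Q)p/k+Qp/K+Ppv}{(P+Q)p+1}\ \longrightarrow\ \frac1k+\frac{1-f_k}K+f_kv\qquad(p\to\infty).\quad∎$$

**Completing the proof of the Theorem.** Under either rule, take a $(t+1)$-gadget of value $v$, copied so that it has $p$ groups. Put $n=t(t-1)p$, and let $[d]$ have size $1/(t+1)+d\zeta$. Following the first phase of the construction in [4], add these bins:

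- for $i=1,\dots,n$, the bin $\{[n+i],\,[1-i],\,[0]^{t-2}\}$ (there are none if $t=1$);
- $tp$ bins $\{[tn+1],\,[-n]^{t-1}\}$.

Since $\alpha>1/(t+1)$, all sizes lie in $(0,\alpha]$ for small $\zeta$.

Every new bin has $t$ items and label sum $n+1$, and all labels are at least $-n$. So for small $\zeta$, no new item fits into any other bin. No old item gains by moving to a new bin, by the extra requirement in the definition of a gadget. The packing is thus an equilibrium with $(t^2+v)p$ bins.

The same items can be repacked into:

- $p$ bins, each with $t$ items $[tn+1]$ and one old group;
- the bins $\{[-n],\,[n+i],\,[-i],\,[0]^{t-2}\}$ for $i=1,\dots,n$, where the item $[-i]$ is omitted for $i=n$;
- at most one further bin, for the leftover item $[0]$.

Hence $\mathrm{OPT}\le(t^2-t+1)p+1$. Letting $p\to\infty$ gives $\mathrm{PoA}\ge(t^2+v)/(t^2-t+1)$. By Lemmas 6 and 7, $v$ can be arbitrarily close to $X$. So $\mathrm{PoA}\ge R$, which matches the upper bound. ∎

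## References

1. V. Bilò. On the packing of selfish items. *Proc. IPDPS*, 2006.
2. L. Epstein and E. Kleiman. Selfish bin packing. *Proc. ESA*, 2008, 368–380; *Algorithmica* 60 (2011).
3. G. Yu and G. Zhang. Bin packing of selfish items. *Proc. WINE*, 2008.
4. L. Epstein, E. Kleiman and J. Mestre. Parametric packing of selfish items and the Subset Sum algorithm. arXiv:0907.4311, 2009.
5. G. Dósa and L. Epstein. Generalized selfish bin packing. arXiv:1202.4080, 2012.
6. G. Dósa and L. Epstein. A new lower bound on the price of anarchy of selfish bin packing. *Information Processing Letters* 150 (2019), 6–12.
7. R. Ma, G. Dósa, X. Han, H.-F. Ting, D. Ye and Y. Zhang. A note on a selfish bin packing problem. *Journal of Global Optimization* 56 (2013).
8. C. Wang and G. Zhang. Best cost-sharing rule design for selfish bin packing. arXiv:2204.09202, 2022.
9. D. S. Johnson, A. Demers, J. D. Ullman, M. R. Garey and R. L. Graham. Worst-case performance bounds for simple one-dimensional packing algorithms. *SIAM Journal on Computing* 3 (1974), 299–325.
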